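\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\begin{document}

\begin{center}
{\large\bf GRADED REDUCED SCHUR FUNCTIONS\\ AND\\
THE $q$-LITTLEWOOD--RICHARDSON COEFFICIENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper concerns the linear relations among the graded characters of
Specht modules.

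Fix $r\ge2$. The $r$-reduced Schur function $S^{(r)}_\lambda$ is obtained
from the Schur function by putting to zero the power sums of degree divisible
by $r$. Let $(\lambda[0],\dots,\lambda[r-1])$ be the $r$-quotient of $\lambda$
and $\delta_r(\lambda)$ its $r$-sign. Ariki, Nakajima and Yamada \cite{ANY}
proved that the $S^{(r)}_\mu$ with $\mu[0]=\emptyset$ are linearly independent
and that
\begin{equation}\label{any}
S^{(r)}_\lambda=(-1)^{|\lambda[0]|}\delta_r(\lambda)
\sum_{\mu,\nu_1,\dots,\nu_{r-1}}LR^{\lambda[0]'}_{\nu_1\cdots\nu_{r-1}}
\prod_{i=1}^{r-1}LR^{\mu[i]}_{\nu_i\lambda[i]}\;\delta_r(\mu)S^{(r)}_\mu ,
\end{equation}
where $\mu$ has the size and core of $\lambda$, and $\mu[0]=\emptyset$.
These $\mu$ therefore label a basic set of the symmetric group.
Brunat and Gramain \cite{BG} obtained the basic set with empty middle
component and applied it to the alternating groups; see also \cite{BGJ}.

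Specht modules are now known to be graded \cite{BK,BKW}, and $S^{(r)}_\lambda$
corresponds to the value at $q=1$ of a graded character $S_\lambda$.
The grading is not a formal refinement here. An ordinary basic set need not be
a basis of the graded Grothendieck group, and graded relations contain terms
which vanish at $q=1$. For $r=2$, for example,
\begin{equation}\label{ex}
S_{(3,1^3)}=(q^2-1)S_{(6)}+qS_{(4,1,1)}+(q^{-2}-1)S_{(2,1^4)} .
\end{equation}
Our main theorem is the graded form of (\ref{any}), for every block and every
component of the quotient. It involves the $q$-Littlewood--Richardson
coefficients of \cite{LLT} and a sum over flagged tableaux which becomes
trivial at $q=1$. The closest graded formulas that we know are those of
Leclerc--Miyachi \cite{LM} and Chuang--Tan \cite{CT}. They give the
decomposition numbers themselves, but only for Rouquier blocks.

Two consequences of the formula extend to Ariki--Koike algebras of any level.
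First, the Uglov multipartitions label a basic set for every charge
\cite{J,Bo}. We show that each translate of this set under the affine Weyl
group is a graded basic set. The sets of \cite{ANY,BG} are, block by block,
such translates. Secondly, for a suitable charge, which exists for each of
these algebras, we give explicit relations generating all linear relations
among the $S_\lambda$. Both results hold over $\Z[q,q^{-1}]$ and for every
ground field. A closed formula for the coefficients is obtained only in
level one.

Section 1 defines $S_\lambda$ and the basic relations.
Section 2 sets up the combinatorics of wedges and runners, and Section 3
proves the main theorem. Higher levels are treated in Section 4.
Section 5 restates the results for graded Specht modules.

\section{Maya Arrays and Graded Reduced Schur Functions}

Fix a level $\ell\ge1$ and put $A=\Z[q,q^{-1}]$ and $p=-q^{-1}$.

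A {\em Maya set} is a subset of $\Z$ which is bounded above and contains all
sufficiently negative integers. An {\em array} is a sequence
$X=(X_j)_{j\in\Z}$ of Maya sets, its {\em rows}, with $X_{j+\ell}=X_j-r$.
Any change made in a row is understood to be repeated periodically.
We can write uniquely
$$X_j=\{\omega_j+\lambda^{(j)}_i-i\mid i\ge1\}\qquad(0\le j<\ell),$$
where $\omega\in\Z^\ell$ is the {\em charge} and $\lambda$ is an
$\ell$-partition. When $\omega$ is fixed we identify $X$ with $\lambda$.
The charge is {\em standard} if
$\omega_0\ge\cdots\ge\omega_{\ell-1}\ge\omega_0-r$.
This always holds for $\ell=1$.

Given $i\in\Z$, put $\epsilon_j=1$ if $X_j\cap\{i-1,i\}=\{i-1\}$, put
$\epsilon_j=-1$ if it is $\{i\}$, and put $\epsilon_j=0$ otherwise.
Let $X^{[j]}$ be obtained by exchanging $i-1$ and $i$ in row $j$. The operators
\begin{equation}\label{ef}
f_iX=\sum_{\epsilon_j=1}q^{\sum_{j'>j}\epsilon_{j'}}X^{[j]},\qquad
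e_iX=\sum_{\epsilon_j=-1}q^{-\sum_{j'<j}\epsilon_{j'}}X^{[j]}
\end{equation}
depend only on $i$ modulo $r$. They make the $\Q(q)$-span of the arrays of
charge $\omega$ an integrable $U_q(\widehat{\mathfrak{sl}}_r)$-module, on which
$h_i$ acts by $\sum_j\epsilon_j$ (\cite{JMMO}, \cite[Theorem 2.1]{U}).
The vectors $f_{i_n}\cdots f_{i_1}\emptyset$ span the simple submodule
$V_\omega$ of highest weight $\Lambda=\sum_j\Lambda_{\omega_j}$.
Write $V_\omega(n)$ for its part of size $n$, and $\langle v,X\rangle$ for the
coefficient of $X$ in $v$.

The {\em graded reduced Schur function} $S_\lambda$ is the linear form
$v\mapsto\langle v,\lambda\rangle$ on $V_\omega$.
Let $\cS_n$ be the $A$-span of the $S_\lambda$ with $|\lambda|=n$.
It is torsion-free of rank $\dim V_\omega(n)$.
For $\ell=1$ and $q=1$, the module $V_\omega$ is the polynomial ring in the power
sums of degree not divisible by $r$, and $S_\lambda$ is the scalar product
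with $S^{(r)}_\lambda$.

Let $d=(d_j)$ be an $\ell$-periodic sequence of non-negative integers.
A {\em $d$-move} of $X$ is a family of subsets $T_j\subset X_j$ with $|T_j|=d_j$
and $T_{j+\ell}=T_j-r$, such that $T_{j+1}$ does not meet
$U_j=X_j\setminus T_j$. Its result is the array $Y_j=U_j\cup T_{j+1}$.
Put
$$\sigma=\sum_{j=0}^{\ell-1}\bigl(\inv(U_j,T_{j+1})-\inv(U_j,T_j)\bigr),$$
where $\inv(U,T)$ counts the pairs $(u,t)\in U\times T$ with $u>t$.
Define $D_dX=\sum p^\sigma Y$, summed over the $d$-moves of $X$.

An element $t\in T_{j+1}$ cannot lie in all of $X_j,X_{j-1},\dots$.
Indeed it would then lie in all of $T_j,T_{j-1},\dots$, and $T_j$ would contain
$t-rm$ for all $m\ge0$. Thus the sum is finite. For a standard charge the rows
of $\emptyset$ are nested, so we also get $D_d\emptyset=0$ for $d\ne0$.
Note that $Y$ and $d$ determine the charge and the size of $X$.

\begin{proposition}\label{rel}
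The operator $D_d$ commutes with every $f_i$. Hence, if $\omega$ is standard,
then for every $d\ne0$ and every array $Y$,
\begin{equation}\label{strip}
\sum_\lambda\langle D_d\lambda,Y\rangle\,S_\lambda=0 .
\end{equation}
\end{proposition}
\pf
Factor $D_d$ into two steps. The first splits each $X_j$ into $(T_j,U_j)$, with
weight $p^{-\inv(U_j,T_j)}$. The second merges $(U_j,T_{j+1})$, with weight
$p^{\inv(U_j,T_{j+1})}$, or with weight $0$ if the two sets meet.
Let $f_i$ act on the sequences $(\dots,T_j,U_j,T_{j+1},\dots)$ by the rule
(\ref{ef}). Replacing $i-1$ by $i$ does not alter its order relative to
any integer outside $\{i-1,i\}$. So it suffices to check that splitting and
merging commute with $f_i$ on subsets of $\{i-1,i\}$.

Write $+$ for $\{i-1\}$ and $-$ for $\{i\}$. Only two cases are not immediate.
Merging sends $(+,+)$ to $0$, and it sends $f_i(+,+)=q(-,+)+(+,-)$ to
$(qp+1)\{i-1,i\}=0$. Splitting $\{i-1,i\}$ into singletons gives
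$p^{-1}(+,-)+(-,+)$, which $f_i$ sends to $(p^{-1}q^{-1}+1)(-,-)=0$.

For a standard charge it follows that $D_d$ kills $V_\omega$, which is
(\ref{strip}).
\qed

For $\ell=1$ the $D_d$ are the ribbon operators of \cite{LLT}; at $q=1$ they
give the shuffle relations of \cite{KLMW,MWY}. For general $\ell$ they
are modelled on the Hall algebra action of \cite{VV}, with level and rank
exchanged as in \cite{U}.

\section{Wedges, Runners and Flagged Tableaux}

In this section and the next, $\ell=1$ and $\omega=0$.
Congruences between integers are modulo $r$.

We use the $q$-wedges of Kashiwara, Miwa and Stern \cite{KMS}, in the
conventions of \cite{LT}, with generators $u_0,u_1,\dots$.
If $a\equiv b$, then $u_a\wedge u_b=-u_b\wedge u_a$.
If $a<b$ and $a\not\equiv b$, then
\begin{equation}\label{wedge}
u_a\wedge u_b=-q^{-1}u_b\wedge u_a
+(q^{-2}-1)\sum_{0<jr<b-a}u_{a+jr}\wedge u_{b-jr}.
\end{equation}
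In \cite{LT} the last sum is replaced by the decreasingly ordered terms of
$$u_{b-i}\wedge u_{a+i}-q^{-1}u_{b-r}\wedge u_{a+r}
+q^{-2}u_{b-r-i}\wedge u_{a+r+i}-\cdots,$$
where $i$ is the remainder of $b-a$. The two sums coincide if $b-a<2r$.
Otherwise, by (\ref{wedge}) for $(a+r,b-r)$, each equals the first two terms
displayed plus $q^{-2}$ times the same sum for $(a+r,b-r)$.
So they agree by induction.

For a finite set $I$, let $u_I$ be the wedge of the $u_a$, $a\in I$, in
decreasing order. We need two facts from \cite{KMS}. The $u_I$ form a basis.
Also, symmetric polynomials in $z_1,\dots,z_N$ act on wedges of length $N$,
where $z_m$ adds $r$ to the $m$-th index.

Fix $n$ and a multiple $N\ge n$ of $r$. For $|\lambda|\le n$ put
$\beta(\lambda)=\{\lambda_i+N-i\mid1\le i\le N\}$ and
$u_\lambda=u_{\beta(\lambda)}$. Let $\chi$ be the linear map with
$\chi(u_\lambda)=S_\lambda$ for $|\lambda|=n$.
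Denote by $E_d$ the elementary symmetric polynomial.

\begin{lemma}\label{pieri}
We have $E_d(z)u_I=\sum p^\sigma u_J$. Here $J$ runs over the sets with $|J|=|I|$
obtained by adding $r$ to $d$ elements of $I$, and $\sigma$ counts the pairs of a
moved $a$ and an unmoved $b$ with $a<b<a+r$. In particular
$\chi(E_d(z)u_\nu)=0$ for $d\ge1$ and $|\nu|=n-rd$.
\end{lemma}
\pf
After the shift, indices which are out of order differ by less than $r$.
By (\ref{wedge}) each exchange contributes $p$, and a repeated index gives $0$.
This proves the formula. It says that the coefficient of $u_\lambda$ in
$E_d(z)u_\nu$ is $\langle D_d\lambda,\nu\rangle$, because a move involving a bead
outside $\beta(\nu)$ would give $\lambda$ more than $N$ rows.
Now apply (\ref{strip}).
\qed

Fix $k$ with $0\le k<r$. Call an integer {\em ordinary} if it is non-negative
and not congruent to $k$. Split $\beta(\lambda)$ into the set $I(\lambda)$ of
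its ordinary elements and the set $K(\lambda)=\{b_1>\cdots>b_h\}$ on runner $k$.
Then $b_i=k+r(\lambda[k]_i+h-i)$. The part of the $r$-sign will be played by
$$\iota(\lambda)=\#\{(b,a)\in K(\lambda)\times I(\lambda)\mid b>a\}.$$

For sets $I,J$ of ordinary integers define $LR^J_{\gamma I}(q)$ by
$$s_\gamma(y)u_I=\sum_JLR^J_{\gamma I}(q)\,u_J ,$$
where $y$ stands for the shifts of the indices of $u_I$.
These coefficients are computed from Lemma \ref{pieri} and
$s_\gamma=\det(E_{\gamma'_i-i+j})$. After deleting runner $k$ they are the
$q$-Littlewood--Richardson coefficients of \cite{LLT} for $(r-1)$-ribbons, in
the variable $p$. For $r=2$ they are the usual Littlewood--Richardson numbers.

We call $J/I$ a {\em strip} if the elements of the symmetric difference
$I\sd J$ can be listed as
$$a_1<c_1<\cdots<a_m<c_m,\qquad a_i\in I,\quad c_i\in J,\quad a_i\equiv c_i .$$
The case $m=0$ is allowed. The strip is {\em below $b$} if all $c_i<b$.
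Its length is $|J/I|=\sum(c_i-a_i)/r$. Put
$$\rho(a,c)=\begin{cases}-q^{-2}&\text{if }a\equiv c,\\-q^{-1}&\text{otherwise,}
\end{cases}\qquad
\psi(J/I)=(1-q^{-2})^m\prod_{i=1}^m\ \prod_{\substack{a\in I\\a_i<a<c_i}}
\rho(a,c_i).$$

A {\em flagged tableau} $\cT$ for $\lambda$ is a sequence
$I(\lambda)=I_h,I_{h-1},\dots,I_0$ in which each $I_{i-1}/I_i$ is a strip below
$b_i$. Its weight is $\psi(\cT)=\prod_i\psi(I_{i-1}/I_i)$.
The integers
$$b_i'=b_i-r|I_{i-1}/I_i|\qquad(1\le i\le h)$$
are non-negative. If two of them coincide, put $\sgn(\cT)=0$.
Otherwise let $\sgn(\cT)$ be the sign of the permutation which sorts them
decreasingly, and write the sorted sequence as $(k+r(\gamma_i+h-i))_i$.
This defines a partition $\gamma=\gamma(\cT)$. Finally set
$$C^\lambda_{\gamma J}(q)=\sum_{\cT:\ I_0=J,\ \gamma(\cT)=\gamma}
\sgn(\cT)\,\psi(\cT).$$

\section{Main Theorem}

\begin{theorem}\label{main}
Let $0\le k<r$. The set $\{S_\mu\mid|\mu|=n,\ \mu[k]=\emptyset\}$ is an
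$A$-basis of $\cS_n$, and for every partition $\lambda$ of $n$,
$$S_\lambda=\sum_{\mu,\gamma,J}(-1)^{|\gamma|}(-q)^{\iota(\lambda)-\iota(\mu)}\,
C^\lambda_{\gamma J}(q)\,LR^{I(\mu)}_{\gamma'J}(q)\,S_\mu .$$
Here $\mu$ runs over the partitions of $n$ with $\mu[k]=\emptyset$ and the same
$r$-core as $\lambda$, $\gamma$ over partitions, and $J$ over sets of ordinary
integers.
\end{theorem}

At $q=1$ only the constant tableau has non-zero weight, so that
$\gamma=\lambda[k]$ and $J=I(\lambda)$. The wedges anticommute, and expanding
$s_{\gamma'}(y)$ runner by runner gives the Littlewood--Richardson numbers in
(\ref{any}). The signs of sorting by runners combine to
$\delta_r(\lambda)\delta_r(\mu)$. Thus (\ref{any}) is the case $q=1$, $k=0$.

The plan is to move the factors of runner $k$ to the right end of the wedge,
and then to eliminate their shift operators. The first step resembles
Fayers' treatment of runner removal \cite{F}, but we need every correction
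term. Weights similar to $\psi$ occur in the non-attacking flagged tableaux
of \cite{BHMPS}. The second step is the substitution underlying (\ref{any});
compare \cite{Le}.

\begin{lemma}\label{cross}
Let $b\equiv k$, and let $I$ be a set of ordinary integers less than $b$. Then
$$u_b\wedge u_I=(-q)^{|I|}\sum_J\psi(J/I)\,u_J\wedge u_{b-r|J/I|},$$
where $J/I$ runs over the strips below $b$.
\end{lemma}
\pf
Put $g_0=1$ and $g_j=1-q^{-2}$ for $j\ge1$. For $a<c$ we have
\begin{equation}\label{two}
\sum_{0\le jr\le c-a}g_j\,u_{a+jr}\wedge u_{c-jr}=\rho(a,c)\,u_c\wedge u_a .
\end{equation}
If $a\not\equiv c$, this is (\ref{wedge}). If $a\equiv c$, the inner terms
cancel in pairs and the two outer terms give the result.

We use induction on $|I|$, the case $I=\emptyset$ being trivial.
Let $a=\max I$ and $I'=I\setminus\{a\}$.
Apply (\ref{two}) to $u_b\wedge u_a$, and then the induction hypothesis to each
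$u_{b-jr}\wedge u_{I'}$, noting that $b-jr>a$. We obtain
$$u_b\wedge u_I=(-q)^{|I|}\sum_{j,J'}g_j\,\psi(J'/I')\,
u_{a+jr}\wedge u_{J'}\wedge u_{b-jr-r|J'/I'|},$$
where $a\le a+jr<b$ and $J'/I'$ is a strip below $b-jr$.

Consider first the terms in which all elements of $J'$ are less than $a$.
Put $J=\{a+jr\}\cup J'$. These terms give exactly the strips $J/I$ below $b$ for
which $a$ lies in no open interval $(a_i,c_i)$, with the required weights.

In the other terms the last interval $(a',c')$ of $J'/I'$ has $c'\ge a$.
Group them according to $a'$, $J''=J'\setminus\{c'\}$ and $c=c'+jr$.
The conditions on $j$ and $c'$ become $c<b$ and $0\le jr\le c-a$.
Within a group, neither $\psi(J'/I')$ nor the last index depends on $j$, since
all elements of $I'$ are less than $a$. If $c=a$, the group contributes $0$.
If $c>a$, then (\ref{two}) gives
$$\sum_jg_j\,u_{a+jr}\wedge u_{c-jr}\wedge u_{J''}=\rho(a,c)\,u_J,
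\qquad J=\{c,a\}\cup J''.$$
Here $J/I$ is a strip below $b$ whose last interval $(a',c)$ contains $a$.
Moreover $\psi(J/I)=\rho(a,c)\psi(J'/I')$ and $|J/I|=j+|J'/I'|$.
Each strip of this kind arises from exactly one group.
\qed

Put $K_0=\{k,k+r,\dots,k+(h-1)r\}$, and let $x$ stand for the shifts of the
indices of $u_{K_0}$.

\begin{proposition}\label{sep}
$\displaystyle u_\lambda=(-q)^{\iota(\lambda)}\sum_{\gamma,J}
C^\lambda_{\gamma J}(q)\;u_J\wedge s_\gamma(x)u_{K_0}$.
\end{proposition}
\pf
Move $u_{b_h},u_{b_{h-1}},\dots,u_{b_1}$ to the right in turn.
Just before $u_{b_i}$ is moved, each term has the form
$$u_{I_i\cup\{b_1,\dots,b_i\}}\wedge u_{b'_{i+1}}\wedge\cdots\wedge u_{b'_h}.$$
The earlier strips lie below $b_i$, so $I_i$ has as many elements less than
$b_i$ as $I(\lambda)$ has. Lemma \ref{cross}, applied to these elements, gives
terms of the same form for $i-1$. After $h$ steps,
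$$u_\lambda=(-q)^{\iota(\lambda)}\sum_\cT\psi(\cT)\,
u_{I_0}\wedge u_{b'_1}\wedge\cdots\wedge u_{b'_h}.$$
The factors on runner $k$ anticommute. By the bialternant formula their product
is $\sgn(\cT)\,s_{\gamma(\cT)}(x)u_{K_0}$.
\qed

If $\mu[k]=\emptyset$, the $b_i'$ can be distinct only for the constant
tableau. Hence
\begin{equation}\label{vac}
u_\mu=(-q)^{\iota(\mu)}\,u_{I(\mu)}\wedge u_{K_0}.
\end{equation}

We can now finish the proof of Theorem \ref{main}.
Integral polynomials which are symmetric in $x$ and in $y$ separately can be
applied to $u_J$ and $u_{K_0}$ before taking the wedge product.
In this way $E_d(x,y)$ acts as $E_d(z)$.
Modulo the ideal generated by the $E_d(x,y)$, $d\ge1$, we have
$\prod(1-x_it)^{-1}\equiv\prod(1-y_it)$. The Jacobi--Trudi formulas then give
$s_\gamma(x)\equiv(-1)^{|\gamma|}s_{\gamma'}(y)$.
By Lemma \ref{pieri}, the ideal contributes nothing after $\chi$ is applied.
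So Proposition \ref{sep} yields
$$S_\lambda=(-q)^{\iota(\lambda)}\sum_{\gamma,J}(-1)^{|\gamma|}
C^\lambda_{\gamma J}(q)\;\chi\bigl(s_{\gamma'}(y)u_J\wedge u_{K_0}\bigr).$$
Expand $s_{\gamma'}(y)u_J$ and use (\ref{vac}). The number of beads on each
runner never changes, so all $\mu$ that occur have the core of $\lambda$.
This proves the formula.

It follows that the $S_\mu$ with $\mu[k]=\emptyset$ span $\cS_n$.
By the core and quotient bijection, their number is the coefficient of $t^n$ in
$\prod_{j\ge1}(1-t^{rj})/(1-t^j)$. This is $\dim V_0(n)$, the rank of $\cS_n$.
Hence they form a basis.
\qed

\noindent{\bf Example.}
Let $r=2$, $k=0$, $N=6$ and $\lambda=(3,1^3)$.
Then $I(\lambda)=\{5,3,1\}$, $K(\lambda)=\{8,4,0\}$ and $\iota(\lambda)=5$.
Put $t=q^{-2}$. Three tableaux have non-zero sign: the constant one, the one
moving $5$ to $7$, and the one moving $1$ to $7$.
Their shapes $\gamma$ are $(2,1)$, $(1,1)$, $\emptyset$, and their signed
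weights are $1$, $1-t$, $-t^2(1-t)$. In terms of Schur functions on runner $1$,
they contribute
$$-s_{21}+(1-t)s_2s_1-t^2(1-t)s_{111}=(1-t)s_3-ts_{21}-t^2(1-t)s_{111}.$$
The corresponding $\mu$ are $(6)$, $(4,1,1)$, $(2,1^4)$, with
$\iota(\mu)=3,2,1$. This gives (\ref{ex}), in agreement with the table of
graded decomposition numbers in \cite{LT}.

\section{Weight Vectors in Modules of Higher Level}

Let $\ell$ and $\omega$ be arbitrary. Let $\tau_i$ be the permutation of $\Z$
which exchanges $a-1$ and $a$ for all $a\equiv i$.
The $\tau_i$ generate the affine Weyl group $W$. It acts on arrays row by row
and preserves charges. Since $\tau_i$ reverses all the signs $\epsilon_j$,
this action covers the usual action on weights.

For $0\le a<r$ put $\kappa(a+rm,j)=a+r(j+\ell m)$. This function is increasing
in each of its two arguments, and the Maya set
$\kappa(X)=\{\kappa(b,j)\mid b\in X_j\}$ determines $X$.
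Write $X>X'$ if the largest element of $\kappa(X)\sd\kappa(X')$ lies in
$\kappa(X)$. For $w\in W$ write $X>_wX'$ if $w^{-1}X>w^{-1}X'$.

Let $\cU_\omega$ be the set of Uglov multipartitions, that is, the vertices of
the crystal of $V_\omega$. By \cite[Section 4]{U}, the canonical basis
$\{G(\mu)\mid\mu\in\cU_\omega\}$ of $V_\omega$ has coefficients in $\Z[q]$.
It is unitriangular for the dominance order on the partitions attached to the
sets $\kappa(X)$. In particular
\begin{equation}\label{ug}
G(\mu)\in\mu+\sum_{\lambda<\mu}A\lambda .
\end{equation}

\begin{theorem}\label{weyl}
For every charge $\omega$ and every $w\in W$, the module $V_\omega$ has a basis
of weight vectors
$$P_\nu=\nu+\sum_{\lambda\notin w\cU_\omega,\ \lambda<_w\nu}P_{\lambda\nu}\,\lambda
\qquad(\nu\in w\cU_\omega,\ P_{\lambda\nu}\in A).$$
Hence $\{S_\nu\mid\nu\in w\cU_\omega,\ |\nu|=n\}$ is an $A$-basis of $\cS_n$, and
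$S_\lambda=\sum_\nu P_{\lambda\nu}S_\nu$ for $\lambda\notin w\cU_\omega$.
\end{theorem}

For $\ell=1$ the set $\cU_0$ consists of the $r$-regular partitions.
Fix a size and a core, and let $w^{-1}$ be a translation which leaves runner $k$
with far fewer beads than the others. Then $w^{-1}\lambda$ is $r$-regular exactly
when $\lambda[k]=\emptyset$. So Theorem \ref{weyl} contains the basis of
Theorem \ref{main}.

At $q=1$ the theorem follows at once from the case $w=1$, since $W$ then acts on
$V_\omega$ by signed permutations of arrays. For general $q$ we use the braid
operators of Lusztig \cite{Lu}, in the form familiar from \cite{CR}.
We compute directly the triangularity that we need.

Let $M$ be the free $A$-module on the subsets $Z$ of $\{1,\dots,m\}$.
Regard $Z$ as the set of minus signs in a word of $m$ signs, and let $e$ and $f$
act as in (\ref{ef}). For $Y\subset Z$ and $c=|Z\setminus Y|$, the divided powers
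have the coefficients
\begin{align}
\langle f^{(c)}Y,Z\rangle&=\prod_{t\in Z\setminus Y}
q^{\#\{u>t\mid u\notin Z\}-\#\{u>t\mid u\in Y\}},\label{fc}\\
\langle e^{(c)}Z,Y\rangle&=\prod_{t\in Z\setminus Y}
q^{\#\{u<t\mid u\in Y\}-\#\{u<t\mid u\notin Z\}}.\nonumber
\end{align}
For $\eta=\pm1$ put
$\Theta_\eta Z=\sum_{c}(-q^\eta)^cf^{(m-2|Z|+c)}e^{(c)}Z$,
omitting negative divided powers. Write $\overline Z$ for the complement of $Z$.

\begin{lemma}\label{theta}
$\Theta_\eta Z$ is a unit of $A$ times $\overline Z$, plus an $A$-combination of
sets $\overline{Z_1}$ with $|Z_1|=|Z|$ and $Z_1\ne Z$. For these sets the largest
element of $Z\sd Z_1$ lies in $Z$ if $\eta=-1$, and in $Z_1$ if $\eta=1$.
\end{lemma}
\pf
Let $|Z'|=m-|Z|$. The coefficient of $Z'$ is a sum over the subsets
$Y\subset Z\cap Z'$. Put
$$\phi(y)=\#\{u<y\mid u\notin Z\}-\#\{u<y\mid u\in Z'\}.$$
In the product of the two coefficients above, the pairs inside $Y$ cancel.
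Up to a power of $q$ independent of $Y$, each $y\in Y$ contributes $q$ to the power
\begin{multline*}
\#\{u<y\mid u\notin Z\}+\#\{u>y\mid u\in Z\}\\
-\#\{u>y\mid u\notin Z'\}-\#\{u<y\mid u\in Z'\}=2\phi(y)-1 .
\end{multline*}
Therefore $\langle\Theta_\eta Z,Z'\rangle$ is a unit times
$$\prod_{y\in Z\cap Z'}\bigl(1-q^{2\phi(y)-1-\eta}\bigr).$$
For $Z'=\overline Z$ the product is empty. Otherwise write $Z'=\overline{Z_1}$.
The function $\phi$ vanishes at $1$ and $m+1$. It falls by one after each element
of $Z\setminus Z_1=Z\cap Z'$, rises by one after each element of
$Z_1\setminus Z$, and is constant elsewhere.
Suppose the product is non-zero. If $\eta=-1$, then $\phi$ never falls from $0$,
so $\phi\ge0$ and its last change is a fall. If $\eta=1$, then $\phi$ never falls
from $1$, so $\phi\le0$ and its last change is a rise.
\qed

\noindent{\bf Proof of Theorem \ref{weyl}.}
We claim that $V_\omega$ has a basis of weight vectors
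$v_\nu\in A^\times\nu+\sum_{\lambda<_w\nu}A\lambda$, indexed by $\nu\in w\cU_\omega$.
For $w=1$ this is (\ref{ug}). Assuming it for $w$, we prove it for $\tau_iw$.

The arrays obtained from $X$ by changing non-zero signs $\epsilon_j$ span a copy
of $M$, on which $e_i$ and $f_i$ act as $e$ and $f$.
Complementation in $M$ is $\tau_i$, and $m-2|Z|$ is the eigenvalue of $h_i$.
Thus $\Theta_\eta$ is given on each weight space by one expression in $e_i$ and
$f_i$, and it preserves $V_\omega$.

Put $b=w^{-1}(i-1)$ and $b'=w^{-1}(i)$. Let $X\ne X_1$ lie in the same copy of
$M$, and let $j$ be the last index at which their signs differ.
The largest element of $\kappa(w^{-1}X)\sd\kappa(w^{-1}X_1)$ is
$\kappa(\max(b,b'),j)$. So if $b'>b$, then $X>_wX_1$ means that $X$ has the minus
sign at $j$; we take $\eta=-1$. If $b'<b$, it means that $X$ has the plus sign;
we take $\eta=1$. In both cases $\eta$ is independent of $X$, and
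Lemma \ref{theta} gives
$$\Theta_\eta X\in A^\times\tau_iX+\sum_{X_1<_wX}A\,\tau_iX_1 .$$
Now $X_1<_wX$ is equivalent to $\tau_iX_1<_{\tau_iw}\tau_iX$.
Hence the $\Theta_\eta v_\nu$ have the required form for $\tau_iw$.
They are independent, and they form a basis because weight multiplicities are
$W$-invariant. The claim follows.

Gaussian elimination in each weight space turns the $v_\nu$ into the $P_\nu$.
Then $S_\nu(P_{\nu'})=\delta_{\nu\nu'}$ and $S_\lambda(P_\nu)=P_{\lambda\nu}$,
which gives the remaining assertions.
\qed

We next show that the relations of Section 1 are complete.

\begin{theorem}\label{all}
Let $\omega$ be standard. Every $A$-linear relation among the $S_\lambda$ is an
$A$-linear combination of the relations (\ref{strip}).
\end{theorem}
\pf
Fix the size $n$. Write $x^j_1>x^j_2>\cdots$ for the elements of $X_j$.
Let $\cC$ be the set of arrays of charge $\omega$ and size $n$ such that
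\begin{itemize}
\item[(a)] $x^j_i\ge x^{j+1}_i$ for all $i\ge1$ and $j\in\Z$;
\item[(b)] for each $i\ge1$ there is a $j$ with $x^{j+1}_i\le x^j_{i+1}$.
\end{itemize}
Given (a), condition (b) fails for $i$ exactly when the open intervals
$(x^j_{i+1},x^j_i)$, $j\in\Z$, cover $\Z$. This means that every residue occurs at
the foot of a column of length $i$. Shifting $j$ if necessary, assume
$\omega_{\ell-1}>\omega_0-r$. After transposing the components, (a) and (b) are
the cylindricity and aperiodicity conditions of
\cite[Proposition 2.11]{FLOTW} for the charge $-\omega$.
The multipartitions satisfying them label the crystal of the simple module, so
$|\cC|=\dim V_{-\omega}(n)=\dim V_\omega(n)$.

Let $R$ be the free $A$-module on the arrays of charge $\omega$ and size $n$,
modulo the relations (\ref{strip}). It maps onto $\cS_n$, which has rank $|\cC|$.
So it suffices to show that $\cC$ generates $R$.
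Let $Q$ be the quotient of $R$ by the span of $\cC$, and suppose $Q\ne0$.
Write $X'\succ X$ if the smallest element of $\kappa(X)\sd\kappa(X')$ lies in
$\kappa(X)$. Choose $X$ maximal for $\succ$ among the arrays which are non-zero
in $Q$. Then $X\notin\cC$.

Suppose (b) fails for $i$. Let $T_j$ consist of the $i$ largest elements of $X_j$.
Every element of $T_{j+1}$ exceeds every element of $U_j$. Hence $(T_j)$ is a
$d$-move with all $d_j=i$, and in its result $Y$ the set $T_{j+1}$ consists of the
$i$ largest elements of $Y_j$. Let $(T'_j)\ne(T_j)$ be a $d$-move of some $X'$ with
the same result. Choose $a\in T_{j+1}\sd T'_{j+1}$ with $\kappa(a,j)$ minimal.
Then $a\in T'_{j+1}\setminus T_{j+1}\subset U_j$. We have
$$X_j=(Y_j\setminus T_{j+1})\cup T_j,\qquad X'_j=(Y_j\setminus T'_{j+1})\cup T'_j .$$
By minimality, $\kappa(X)$ and $\kappa(X')$ agree below $\kappa(a,j)$, and
$a\notin T_j$ implies $a\notin T'_j$. So $a\in X_j\setminus X'_j$ and $X'\succ X$.
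The relation for $(d,Y)$ now says that a power of $p$ times $X$ vanishes in $Q$,
a contradiction.

Suppose (a) fails. Then $\ell\ge2$, and for some $j$ and $c$ the row $X_{j+1}$ has
more elements $\ge c$ than $X_j$. Let $B$ be the set of elements $\ge c$ of
$X_j\sd X_{j+1}$. Put $m=|B|$ and $z=|B\cap X_{j+1}|$, so that $2z>m$.
For $Z\subset B$, let $X(Z)$ be obtained from $X$ by placing $Z$ in row $j+1$ and
$B\setminus Z$ in row $j$. For $Y\subset B$ with $|Y|<z$, take the relation with
result $X(Y)$, where $d_{j+1}=z-|Y|$ and the other $d$'s in a period vanish.
Its terms arise from $X(Y)$ by moving $z-|Y|$ elements from row $j$ to row $j+1$.
If one of them is less than $c$, the term is $\succ X$ and vanishes in $Q$.
The remaining terms are the $X(Z)$ with $Z\supset Y$ and $|Z|=z$, and their
coefficients are (\ref{fc}) with $q$ replaced by $p$.

Form $M$ on the ordered set $B$, with parameter $p$. We have shown that the map
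$Z\mapsto X(Z)\in Q$, defined on the span of the $z$-subsets, kills the images of all
positive divided powers of $f$. By Lemma \ref{theta}, $\Theta_1$ maps the span of
the $(m-z)$-subsets onto the span of the $z$-subsets. Each of its terms begins with
a positive divided power of $f$, since $2z>m$. Thus all $X(Z)$ with $|Z|=z$ vanish
in $Q$. This includes $X$, again a contradiction.
\qed

\section{A Formula for Graded Specht Modules}

Let $\mathbb F$ be any field, and let $H^\Lambda_n$ be the cyclotomic quiver Hecke
algebra of type $A^{(1)}_{r-1}$ over $\mathbb F$. By \cite{BK} these algebras include
the Ariki--Koike algebras whose parameters are powers of a primitive $r$-th root of
unity. For $\ell=1$ they include the Hecke algebra of $\mathfrak S_n$, and also
$\mathbb F\mathfrak S_n$ when $r$ is the characteristic.
Let $K_n$ be the Grothendieck group of finite-dimensional graded
$H^\Lambda_n$-modules. We use the following facts.
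\begin{enumerate}
\item The graded character is injective on $K_n$ \cite[Theorem 3.17]{KL}.
\item Each charge $\omega$ with $\sum_j\Lambda_{\omega_j}=\Lambda$ gives a graded
cellular structure on $H^\Lambda_n$. The classes of its cell modules span $K_n$
over $A$. For $\ell=1$, or $\omega_j-\omega_{j+1}>n$ for all $j<\ell-1$, these are
the graded Specht modules \cite{BKW,HM}. The general case is \cite[Theorem A]{Bo},
where the components are numbered in the opposite order.
\item The graded character of a cell module is the sum, over standard tableaux, of
the residue sequence times $q^{\deg}$. The degree counts addable minus removable
nodes of the same residue on one side of each node added.
\end{enumerate}
We count on the side used for $f_i$ in (\ref{ef}), as for the column Specht modules
of \cite{KMR}, and denote the modules by $S^\lambda$. The opposite convention
amounts to duality and a shift depending only on the block; it replaces $q$ by
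$q^{-1}$ below. By (3), the coefficient of $(i_1,\dots,i_n)$ in the character of
$S^\lambda$ is $S_\lambda(f_{i_n}\cdots f_{i_1}\emptyset)$.
By (1) and (2), $[S^\lambda]\mapsto S_\lambda$ is therefore an isomorphism
$K_n\simeq\cS_n$. Theorems \ref{main}, \ref{weyl} and \ref{all} become the following.

\begin{theorem}
\begin{enumerate}
\item Let $\ell=1$ and $0\le k<r$. The $[S^\mu]$ with $\mu[k]=\emptyset$ form an
$A$-basis of $K_n$, and
$$[S^\lambda]=\sum_{\mu,\gamma,J}(-1)^{|\gamma|}(-q)^{\iota(\lambda)-\iota(\mu)}\,
C^\lambda_{\gamma J}(q)\,LR^{I(\mu)}_{\gamma'J}(q)\,[S^\mu].$$
\item For every $\ell$, $\omega$ and $w\in W$, the $[S^\nu]$ with
$\nu\in w\cU_\omega$ and $|\nu|=n$ form an $A$-basis of $K_n$.
\item If $\omega$ is standard, then $K_n$ is presented by the generators
$[S^\lambda]$ and the relations (\ref{strip}). Every $\Lambda$ admits a standard
charge.
\end{enumerate}
\end{theorem}

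In particular, the formula in (1) computes every row of the graded decomposition
matrix from the rows with $\mu[k]=\emptyset$, with coefficients independent of
$\mathbb F$. The square submatrices given by (1) and (2) have determinant $\pm q^m$
for some $m\in\Z$.

This last property fails for general basic sets. Take $r=2$, $n=6$ and
characteristic zero. By the table in \cite{LT}, the rows of $(4,2)$, $(3,1^3)$ and
$(2,1^4)$ in the principal block are
$$(0,\,q,\,1),\qquad(q^2,\,q,\,q^2),\qquad(q^2,\,q^3,\,0).$$
Their determinant is $2q^5-q^3$. These partitions label an ordinary basic set of the
block, but not a graded one.

\end{document}
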